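\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spp}{Spp}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{recipe}[lemma]{Recipe}
\newtheorem{remarks}[lemma]{Remarks}
\newtheorem{example}[lemma]{Example}

\begin{document}

\title[A telescoping sum for spectral numbers]
{A telescoping sum for the spectral numbers of HOR-matrices and of chain type singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Following an idea of Cecotti and Vafa, Balnojan and Hertling defined spectral numbers for certain upper triangular matrices. They proved that the Orlik--Randell matrix of a chain type singularity has, up to a shift, the spectrum of the singularity.

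This paper derives that theorem from one telescoping sum, which compares the spectral numbers of two complementary factors of $x^r-1$. The proof treats all exponents and all dimensions at once, and it needs no basis of the Jacobi algebra.

Short proofs of their theorems on HOR-matrices and on matrices of size $2$ and $3$ are given as well.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and results}\label{s1}

\noindent
Let $T(n,\R)$ be the set of real unipotent upper triangular $n\times n$ matrices $S$ whose \emph{monodromy} $M=S^{-1}S^t$ has all eigenvalues in $S^1$. Cecotti and Vafa \cite{CV93} suggested choosing logarithms of these eigenvalues by following them along a path from the unit matrix $E_n$ to $S$. Balnojan and Hertling \cite{BH17} carried this out for two families of matrices, which they named after Horocholyn \cite{Ho17} and Orlik and Randell \cite{OR77}. The outcome is the following recipe \cite[Recipe 3.3 and Definition 4.4]{BH17}. Unordered tuples are written as formal sums.

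\begin{recipe}\label{t1.1}
Let $p=\sum_{j=0}^np_jx^j\in\R[x]$ be monic of degree $n\geq1$ with all zeros in $S^1$. Let $\varepsilon\geq 0$ be the multiplicity of the zero $1$. The \emph{type} of $p$ is $k=1$ if $\varepsilon$ is even and $k=2$ if $\varepsilon$ is odd.

(a) Write the zeros as $\kappa_j=e^{-2\pi i\beta_j}$ with $0\leq\beta_1\leq\dots\leq\beta_n\leq1$, where $\lceil\varepsilon/2\rceil$ of the $\beta_j$ are $0$ and $\lfloor\varepsilon/2\rfloor$ are $1$. Put
\begin{equation}\label{1.1}
\alpha_j:=n\beta_j-j+\frac k2,\qquad \Sp(p):=\sum_{j=1}^n(\alpha_j).
\end{equation}

(b) A \emph{ladder} of length $l+1$ is a sum of pairs $\sum_{j=0}^l(\alpha+j,1+l-2j)$. The numbers \eqref{1.1} which belong to one zero of $p$ are the first entries of a ladder (lemma \ref{t2.1}). The sum of these ladders is $\Spp(p)$.

(c) The \emph{HOR-matrix} $S=S(p)$ is the upper triangular matrix with $s_{ab}=p_{n+a-b}$ for $1\leq a\leq b\leq n$. Put $\Sp(S):=\Sp(p)$ and $\Spp(S):=\Spp(p)$. The polynomials of degree $n$ and type $k$ give a set of matrices $T_{{\rm HOR}k}(n,\R)$.
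\end{recipe}

An isolated hypersurface singularity $f:(\C^{m+1},0)\to(\C,0)$ has a spectrum $\Sp(f)=\sum_{j=1}^\mu(\alpha_j(f))$ and spectral pairs $\Spp(f)$, which come from Steenbrink's mixed Hodge structure. As in \cite{BH17}, the pairs are normalized to be symmetric about $(\frac{m-1}2,m)$. The central result of \cite{BH17} is that the recipe finds this spectrum for every chain type singularity.

\begin{theorem}[{\cite[Theorem 1.10 (b) = Theorem 7.6]{BH17}}]\label{t1.2}
Let $m\geq0$, $a_0\geq2$ and $a_1,\dots,a_m\geq1$ be integers. Put $r_{-1}:=1$, $r_j:=a_0\cdots a_j$ and
\[
f:=x_0^{a_0}+\sum_{j=1}^mx_{j-1}x_j^{a_j},\qquad
p:=\prod_{j=-1}^m(x^{r_j}-1)^{(-1)^{m-j}}.
\]
Then $p$ is a polynomial as in recipe \ref{t1.1}, and $S=S(p)$ satisfies
\[
\Sp(S)=\Sp(f)-\frac{m-1}2.
\]
\end{theorem}

The main purpose of this paper is a simpler proof of this theorem.

\begin{remarks}\label{t1.3}
(i) The only earlier proof known to me is the one in \cite{BH17}. It first reduces to $a_0\geq3$ and $a_1,\dots,a_m\geq2$ by coordinate changes. It then constructs a monomial basis of the Jacobi algebra and a directed graph on this basis. Finally it finds by inspection that the graph is a chain, and it matches the edges with the gaps between the zeros of $p$. The constructions depend on the parity of $m$, and the matching is left to the reader.

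(ii) None of these steps is used here. Adding a variable to $f$ replaces $p$ by $(x^{r_{m+1}}-1)/p$. A telescoping sum shows that this multiplies the generating function of $\Sp(p)$ by one explicit factor. It is the factor which the new variable contributes to the classical product formula for $\Sp(f)$. That formula is the only result which the proof quotes.

(iii) Orlik and Randell conjectured that $S$ is a Stokes matrix of $f$, that is, the normalized Seifert matrix of a distinguished basis \cite[(4.1)]{OR77}. Varolgunes \cite{Va20} proved a version of this conjecture, and Aramaki and Takahashi \cite{AT19} proved its mirror counterpart. Otani and Takahashi \cite{OT21} index a monomial basis by roots of unity, for exponents $a_j\geq2$. These results are not needed below.
\end{remarks}

The other theorems in the introduction of \cite{BH17} are also proved here, independently of theorem \ref{t1.2}. For $S=S(p)$ let $R$ be the companion matrix of $p$. It has first row $(-p_{n-1},\dots,-p_0)$, entries $1$ directly below the diagonal, and entries $0$ elsewhere. Let $L(a,b):=a^tS^tb$ be the \emph{Seifert form}, and let $N$ be the logarithm of the unipotent part of $M$.

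\begin{theorem}[{\cite[Theorems 1.3 and 4.5]{BH17}}]\label{t1.4}
Fix $n\geq1$ and $k\in\{1,2\}$.

(a) The $\beta_j$ identify $T_{{\rm HOR}k}(n,\R)$ with a closed simplex of dimension $\lfloor\frac{n+1-k}2\rfloor$. The matrix $R$ is an affine function of $S$. It has one Jordan block for each eigenvalue, and it is semisimple exactly on the interior of the simplex. One has
\begin{equation}\label{1.2}
(-1)^kS^{-1}S^t=R^n.
\end{equation}
So $M$ has the eigenvalues $e^{-2\pi i\alpha_j}$, and $S\in T(n,\R)$. The matrix $E_n$ is the interior point with $\beta_j=(j-\frac k2)/n$. It is the only matrix of both types.

(b) Consider a path $[0,1]\to T_{{\rm HOR}k}(n,\R)$ from $E_n$ to $S$ which maps $[0,1)$ to the interior. There are unique continuous functions $\alpha_j:[0,1]\to\R$ with $\alpha_j(0)=0$ such that $R$ has along the path the eigenvalues $e^{-2\pi i(\alpha_j+j-k/2)/n}$. Their values at $1$ are the numbers \eqref{1.1} for $S$.

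(c) $R$ preserves $L$. Let $\kappa$ be a zero of $p$ with spectral numbers $\alpha,\dots,\alpha+l$, and let $H_\kappa\subset\C^n$ be the generalized eigenspace of $R$. Then
\begin{equation}\label{1.3}
L(a,N^l\overline a)\in e^{\pi i(\alpha+l/2)}\cdot\R_{>0}
\qquad\text{for }a\in H_\kappa-NH_\kappa.
\end{equation}
\end{theorem}

The diagonal matrices with entries $\pm1$ act on $T(n,\R)$ by conjugation. Take a connected component of the set of all $S\in T(n,\R)$ with given eigenvalues of $M$. The union of its images under these \emph{sign changes} is an \emph{eigenvalue stratum}. If one fixes the isomorphism class of $(\R^n,L)$ instead of the eigenvalues, one obtains a \emph{Seifert form stratum}.

\begin{theorem}[{\cite[Theorem 1.10 (a)]{BH17}}]\label{t1.5}
Let $n\in\{2,3\}$.

(a) Every eigenvalue stratum meets $T_{{\rm HOR}1}(n,\R)$.

(b) $\Sp$ extends from the HOR-matrices of both types to a function on $T(n,\R)$ which is constant on each eigenvalue stratum.

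(c) For each $S\in T(n,\R)$, $\Sp(S)$ has a unique lift to a sum $\Spp(S)$ of ladders whose lengths are the sizes of the Jordan blocks of $M$. This lift extends recipe \ref{t1.1} and is constant on each Seifert form stratum.

(d) If $S$ is a Stokes matrix of a germ $f:(\C^{m+1},0)\to(\C,0)$ with Milnor number $n$, then $\Spp(S)=\Spp(f)-(\frac{m-1}2,m-1)$.
\end{theorem}

These are, for $n\in\{2,3\}$, the conjectures 1.6 and 1.7 of \cite{BH17} and its conjecture 1.9 for function germs.

\textbf{Section \ref{s2}} contains the telescoping sum, and \textbf{section \ref{s3}} deduces theorem \ref{t1.2} from it. \textbf{Sections \ref{s4} and \ref{s5}} prove the theorems \ref{t1.4} and \ref{t1.5}. \textbf{Section \ref{s6}} comments on the origin of the arguments and on two normalizations.

\section{Spectral numbers of complementary polynomials}\label{s2}

\begin{lemma}\label{t2.1}
In recipe \ref{t1.1} the following holds.

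(a) $\beta_j+\beta_{n+k-j}=1$ for $k\leq j\leq n$, and $\Sp(p)$ is symmetric about $0$.

(b) The numbers $\alpha_j$ which belong to a zero of multiplicity $l+1$ have the form $\alpha,\alpha+1,\dots,\alpha+l$.
\end{lemma}

\textbf{Proof:}
(a) The first statement holds because $p$ is real. It gives $\alpha_j+\alpha_{n+k-j}=0$ for $k\leq j\leq n$. If $k=2$, the remaining number is $\alpha_1=0$.

(b) For a zero $\neq1$, the $\beta_j$ are equal and their indices are consecutive. For the zero $1$, formula \eqref{1.1} gives the numbers $-\frac l2,-\frac l2+1,\dots,\frac l2$.
\hfill$\Box$

\medskip
For a real variable $t>1$ put
\[
\chi_p:=\sum_{j=1}^nt^{\alpha_j}=\sum_{j=1}^nt^{-\alpha_j},\qquad
[u]:=t^{u/2}-t^{-u/2}\quad(u\in\R).
\]
The function $\chi_p$ determines $\Sp(p)$.

\begin{lemma}\label{t2.2}
Let $p,q\in\R[x]$ be monic and nonconstant with $pq=x^r-1$. Put $w:=(\deg q)/r$. Then
\begin{equation}\label{2.1}
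[w]\cdot\chi_p=[1-w]\cdot\chi_q.
\end{equation}
\end{lemma}

\textbf{Proof:}
The claim is symmetric in $p$ and $q$, so assume $p(1)=0$. Then $p$ has type $2$ and $q$ has type $1$. Denote their spectral numbers by $\alpha_j$ and $\alpha'_j$. Split $\{0,\dots,r-1\}$ into sets $P$ and $Q$, according to whether $e^{-2\pi id/r}$ is a zero of $p$ or of $q$. For $d=0,\dots,r$ put
\[
h(d):=(1-w)d-\#\{c\in P\mid c<d\}=\#\{c\in Q\mid c<d\}-wd.
\]
Then $h(0)=h(r)=0$.

If $d$ is the $j$-th smallest element of $P$, then $\alpha_j=(1-w)d-j+1$ by \eqref{1.1}. Thus
\[
h(d)=\alpha_j,\qquad h(d+1)=h(d)-w.
\]
If $d$ is the $j$-th smallest element of $Q$, then $\alpha'_j=wd-j+\frac12$ by \eqref{1.1}. Thus
\[
h(d)=-\alpha'_j-\tfrac12,\qquad h(d+1)=h(d)+1-w.
\]
Therefore
\[
0=\sum_{d=0}^{r-1}\bigl(t^{h(d+1)}-t^{h(d)}\bigr)
=(t^{-w}-1)\,\chi_p+t^{-1/2}(t^{1-w}-1)\,\chi_q.
\]
Multiplication by $t^{w/2}$ gives \eqref{2.1}.
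\hfill$\Box$

\begin{example}\label{t2.3}
Take $r=9$ and $q=x^2+x+1$, so $Q=\{3,6\}$ and $w=\frac29$.
\[
\begin{array}{c|rrrrrrrrrr}
d&0&1&2&\mathbf3&4&5&\mathbf6&7&8&9\\ \hline
9h(d)&0&-2&-4&\mathbf{-6}&1&-1&\mathbf{-3}&4&2&0
\end{array}
\]
The seven downward steps of $h$ start at $0,\pm\frac19,\pm\frac29,\pm\frac49$. This is the spectrum of the $E_7$-singularity $x_0^3+x_0x_1^3$. The two upward steps start at $-\frac23$ and $-\frac13$. This is the spectrum of $x_0^3$.
\end{example}

\section{The spectra of chain type singularities}\label{s3}

\noindent
The following classical formula expresses the spectrum of a quasihomogeneous singularity as the shifted Poincar\'e series of its Jacobi algebra.

\begin{theorem}[\cite{St77}, see also \cite{AGV88}]\label{t3.1}
Let $f\in\C[x_0,\dots,x_m]$ have an isolated singularity at $0$ and be quasihomogeneous of degree $1$ with weights $w_0,\dots,w_m\in\Q\cap(0,1)$. Then $\sum_jt^{\alpha_j(f)+1}=\prod_{j=0}^m\frac{t-t^{w_j}}{t^{w_j}-1}$. Equivalently,
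\begin{equation}\label{3.1}
\sum_{j=1}^\mu t^{\alpha_j(f)-\frac{m-1}2}=\prod_{j=0}^m\frac{[1-w_j]}{[w_j]}.
\end{equation}
\end{theorem}

\textbf{Proof of theorem \ref{t1.2}:}
The polynomial $f$ has the weights $w_0=1/a_0$ and $w_{j+1}=(1-w_j)/a_{j+1}$. They all lie in $(0,1)$. Its only critical point is $0$. Indeed, the equations $\partial f/\partial x_j=0$ for $j=0,\dots,m-1$ show successively that all coordinates vanish if $x_0=0$, and that none vanishes if $x_0\neq0$. In the second case $\partial f/\partial x_m\neq0$. So theorem \ref{t3.1} applies.

Put $q_{-1}:=x-1$ and $q_j:=(x^{r_j}-1)/q_{j-1}$ for $0\leq j\leq m$, so that $q_m=p$. By induction, $q_j$ is a monic real polynomial dividing $x^{r_j}-1$, because $x^{r_{j-1}}-1$ divides $x^{r_j}-1$. From $r_0w_0=1$ and $r_j(1-w_j)=r_{j+1}w_{j+1}$ one obtains inductively
\[
\deg q_{j-1}=r_jw_j>0,\qquad\deg q_j=r_j(1-w_j)>0.
\]
Lemma \ref{t2.2} for $q_jq_{j-1}=x^{r_j}-1$ now gives
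\[
\chi_{q_j}=\frac{[1-w_j]}{[w_j]}\cdot\chi_{q_{j-1}}\qquad(0\leq j\leq m).
\]
Since $\chi_{x-1}=1$, the function $\chi_p$ is the right hand side of \eqref{3.1}.
\hfill$\Box$

\section{Properties of HOR-matrices}\label{s4}

\noindent
This section proves theorem \ref{t1.4}. The zeros of $p$ are permuted by inversion, so
\begin{equation}\label{4.1}
p_0=(-1)^{k-1},\qquad p_{n-j}=p_0p_j.
\end{equation}

\textbf{Proof of (a):}
Put $D:=\lfloor\frac{n+1-k}2\rfloor$. By lemma \ref{t2.1} (a), the polynomials of type $k$ are parametrized by the simplex $0\leq\beta_k\leq\dots\leq\beta_{k+D-1}\leq\frac12$. The map from it to $T_{{\rm HOR}k}(n,\R)$ is a continuous bijection, hence a homeomorphism. The zeros of $p$ are $e^{\pm2\pi i\beta_j}$ for these $D$ parameters, together with $1$ if $k=2$ and $-1$ if $n+k$ is even. They are simple exactly when all the inequalities are strict.

The companion matrix $R$ is affine in $S$ and has minimal polynomial $p$. This gives the statements on its Jordan blocks. The matrix $E_n$ belongs to $p=x^n-(-1)^k$. For a matrix of both types, \eqref{4.1} forces $p_1=\dots=p_{n-1}=0$.

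For \eqref{1.2}, take any sequence $(u_s)_{s\geq0}$ with $\sum_{j=0}^np_ju_{s+j}=0$ for all $s$, and put $U_s:=(u_{s+n-1},\dots,u_s)^t$. Then $U_0$ is arbitrary and $U_n=R^nU_0$. By \eqref{4.1}, the $a$-th entries of $SU_n$ and of $p_0S^tU_0$ are
\[
\sum_{j=a}^np_ju_{n-a+j}\qquad\text{and}\qquad\sum_{j=0}^{a-1}p_ju_{n-a+j}.
\]
Their sum is $0$. Thus $SR^n=(-1)^kS^t$.
\hfill$\Box$

\medskip
\textbf{Proof of (b):}
By (a), the numbers \eqref{1.1} along the path are such functions. They are unique on $[0,1)$ because the eigenvalues of $R$ are simple there, and at $1$ by continuity.
\hfill$\Box$

\medskip
\textbf{Proof of (c):}
Put $v(x):=(x^{n-1},\dots,x,1)^t$. Then
\begin{align}
Rv(x)&=xv(x)-p(x)\cdot(1,0,\dots,0)^t,\label{4.2}\\
L(v(x),v(z^{-1}))&=\sum_{j=1}^np_j\sum_{s=0}^{j-1}x^sz^{j-n-s}
=z^{1-n}\,\frac{p(x)-p(z)}{x-z}.\label{4.3}
\end{align}
If $p$ has simple zeros, the $v(\kappa_j)$ form an eigenbasis of $R$, and \eqref{4.3} gives $L(v(\kappa_j),v(\kappa_s))=0$ unless $\kappa_j\kappa_s=1$. So $R$ preserves $L$ on the interior of the simplex, and by continuity everywhere.

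It follows that $L(Na,b)=-L(a,Nb)$. As $H_\kappa$ is a single Jordan block, it suffices to prove \eqref{1.3} for one vector $a\in H_\kappa-NH_\kappa$. Take $a:=\kappa^lv^{(l)}(\kappa)$. The derivatives of \eqref{4.2} at $\kappa$ show that $a\in H_\kappa$ and, with \eqref{1.2}, that
\[
N^la=n^l(\kappa^{-1}R-E_n)^la=n^l\,l!\,v(\kappa).
\]
Put $z=\kappa$ in \eqref{4.3} and differentiate $l$ times at $x=\kappa$. This gives
\begin{equation}\label{4.4}
L(a,N^l\overline a)=n^l(l!)^2\prod_{s:\,\kappa_s\neq\kappa}(1-\kappa_s/\kappa).
\end{equation}

Let $j$ be the largest index with $\kappa_j=\kappa$ and $\beta_j<1$, so that $\alpha_j=\alpha$. Put $\delta_s:=\beta_s-\beta_j$ for $s\geq j$ and $\delta_s:=\beta_s-\beta_j+1$ for $s<j$. Since $\sum_s\beta_s=\frac{n+1-k}2$, we have $\sum_s\delta_s=\frac{n-1}2-\alpha$. Here $\delta_j=0$, and $\delta_s=1$ for the other $l$ indices with $\kappa_s=\kappa$. The remaining $n-1-l$ indices satisfy $0<\delta_s<1$ and
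\[
1-\kappa_s/\kappa=2\sin(\pi\delta_s)\,e^{\pi i(1/2-\delta_s)}.
\]
So \eqref{4.4} has the argument $\pi\bigl(\frac{n-1-l}2-(\frac{n-1}2-\alpha-l)\bigr)=\pi(\alpha+\frac l2)$.
\hfill$\Box$

\section{Matrices of size $n=2$ and $n=3$}\label{s5}

\noindent
This section proves theorem \ref{t1.5}. The spectrum will be $(-\theta)+(\theta)$ for $n=2$ and $(-\theta)+(0)+(\theta)$ for $n=3$, with an explicit function $\theta$ on $T(n,\R)$.

\subsection{Parts (a) and (b) for $n=2$}
Put $a:=s_{12}$. The characteristic polynomial of $M$ is $x^2-(2-a^2)x+1$. So $T(2,\R)$ is given by $|a|\leq2$ and equals $T_{{\rm HOR}1}(2,\R)$. Define $\theta\in[0,\frac12]$ by $a^2=4\sin^2\pi\theta$. It depends only on the eigenvalues $e^{\pm2\pi i\theta}$ of $M$. As $\alpha_1=2\beta_1-\frac12\in[-\frac12,\frac12]$, theorem \ref{t1.4} (a) gives $\Sp(S)=(-\theta)+(\theta)$.
\hfill$\Box$

\subsection{Parts (a) and (b) for $n=3$}
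Put $(a,b,c):=(s_{12},s_{23},s_{13})$ and $g:=a^2+b^2+c^2-abc$. The characteristic polynomial of $M$ is
\[
\det(xS-S^t)=(x-1)(x^2-(2-g)x+1).
\]
So $T(3,\R)$ is given by $0\leq g\leq4$, and fixing the eigenvalues means fixing $g$. The sign changes reverse an even number of the signs of $a,b,c$. The HOR-matrices of type $1$ and $2$ are the points $(u,u,u)$ and $(-u,-u,u)$ with $u=1-2\cos2\pi\beta\in[-1,3]$ and $\beta\in[0,\frac12]$. Their tuples $(\beta_1,\beta_2,\beta_3)$ are $(\beta,\frac12,1-\beta)$ and $(0,\frac12-\beta,\frac12+\beta)$. Both have the spectrum $(-\alpha)+(0)+(\alpha)$ with $\alpha=3\beta-\frac12$.

\medskip
(a) The identities $g(u,u,u)=u^2(3-u)=4-(u+1)(u-2)^2$ show that each point $(u,u,u)$ of $T(3,\R)$ is in $T_{{\rm HOR}1}(3,\R)$. So it suffices to find a point with $|a|=|b|=|c|$ in each component $C$ of a level set of $g$.

Choose a point of the closed set $C$ nearest to the origin. We may assume that it is not the origin. By Lagrange's rule, $\operatorname{grad}g$ is there a multiple of $(a,b,c)$, possibly zero. Hence $(bc,ac,ab)=\lambda(a,b,c)$ for some $\lambda$, and
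\[
\lambda a^2=\lambda b^2=\lambda c^2=abc.
\]
This settles the case $\lambda\neq0$. If $\lambda=0$, two coordinates vanish, and by symmetry we may assume that the point is $(-\sqrt g,0,0)$. Let $x$ decrease from $\sqrt g$ to $0$, and put $y:=\sqrt{(g-x^2)/(2+x)}$. The path $(-x,-y,-y)$ stays in $C$, and $x-y$ changes sign on it. So it contains a point with $x=y$.

\medskip
(b) On $T(3,\R)$ we have
\[
(4-a^2)(4-b^2)=(2c-ab)^2+4(4-g)\geq0,
\]
and likewise for the other two pairs of coordinates. So $T(3,\R)$ is the union of the closed subsets $T_-$, where $|a|,|b|,|c|\leq2$, and $T_+$, where $|a|,|b|,|c|\geq2$. On their intersection $g=4$. Therefore
\[
g=4\sin^2\pi\theta,\qquad\theta\in[0,\tfrac12]\text{ on }T_-,\qquad\theta\in[\tfrac12,1]\text{ on }T_+,
\]
defines a continuous function $\theta$ on $T(3,\R)$. It is invariant under sign changes and takes at most two values on a level set of $g$. So it is constant on each eigenvalue stratum.

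For a HOR-matrix, theorem \ref{t1.4} (a) gives $g=4\sin^2\pi\alpha$. Moreover $|\alpha|\leq1$, and $|\alpha|\leq\frac12$ is equivalent to $u\leq2$. Thus $|\alpha|=\theta$.
\hfill$\Box$

\subsection{Parts (c) and (d)}
(c) If $M$ is semisimple, the lift is $\sum_j(\alpha_j,1)$. Otherwise $M$ has a multiple eigenvalue, so $\theta\in\{0,\frac12,1\}$.

The value $\theta=0$ is impossible here, as it implies $S=E_n$. For $n=3$ this follows from $g\geq\max(a^2,b^2,c^2)$ on $T_-$. If $\theta=\frac12$, then $M$ has a block of size $2$ with eigenvalue $-1$. The only lift is $(-\frac12,2)+(\frac12,0)$, together with $(0,1)$ if $n=3$. If $\theta=1$, then $n=3$ and $M$ is unipotent. The matrix $M-E_3=S^{-1}(S^t-S)$ has rank $2$, so there is one block. The only lift is $(-1,3)+(0,1)+(1,-1)$.

Both $\theta$ and the Jordan type of $M$ are constant on a Seifert form stratum. For a HOR-matrix, \eqref{1.2} shows that the blocks of $M$ have the same sizes as those of $R$. These are the lengths of the ladders in recipe \ref{t1.1}.

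\medskip
(d) We use the following classical facts \cite{AGV88}. A germ with Milnor number $n\leq3$ is right equivalent to $x_0^{n+1}+x_1^2+\dots+x_m^2$. For each of its Stokes matrices, $S+S^t$ is positive definite, and $(-1)^{m+1}M$ represents the monodromy of $f$. This monodromy is semisimple with eigenvalues $e^{-2\pi i\alpha_j(f)}$, and $\Spp(f)=\sum_j(\alpha_j(f),m)$.

Positive definiteness gives $|s_{ab}|<2$, so $\Sp(S)$ lies in $[-\frac12,\frac12]$. By \eqref{3.1}, $\Sp(f)-\frac{m-1}2=\sum_{j=1}^n(\frac j{n+1}-\frac12)$, which lies in $(-\frac12,\frac12)$. The map $\alpha\mapsto e^{-2\pi i\alpha}$ sends both tuples to the eigenvalues of $M$, so they are equal. As $M$ is semisimple, all second entries in $\Spp(S)$ are $1$.
\hfill$\Box$

\section{Some remarks on sources and normalizations}\label{s6}

\begin{remarks}\label{t6.1}
(i) In lemma \ref{t2.2}, the sets $P$ and $Q$ encode a lattice path in a rectangle, and $h$ measures its signed distance from the diagonal. Labelling steps by this distance is standard for rational Dyck paths. There the labels of the two kinds of steps are the generators and cogenerators of a set of integers which is stable under two translations, see \cite{GMV17}. No novelty is claimed for this device. The contribution here is that the labels are the spectral numbers of $p$ and, up to a shift, of $q$, and that this proves theorem \ref{t1.2}.

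(ii) Formula \eqref{1.2} is due to Horocholyn \cite{Ho17} in half of the cases. In \cite{BH17} it is derived from a factorization of $M$ into Picard--Lefschetz transformations. Another short proof is in \cite[section 3]{AT19}. The Jordan chain and the reduction of \eqref{1.3} to the product in \eqref{4.4} follow \cite{BH17}. The computation with the $\delta_s$ replaces the case distinctions made there.

(iii) The cubic $g$ and the lift in theorem \ref{t1.5} (c) are those of \cite[section 5]{BH17}. That section also determines the shapes of all strata for $n=3$. This finer description is neither needed nor reproved here, and nothing is claimed about the conjectures of \cite{BH17} on strata for $n\geq4$.

(iv) Two formulas of \cite{BH17} have been adjusted to its own definitions. First, the polynomial in theorem \ref{t1.2} has $p_0=(-1)^m$, so its type is $k\equiv m+1\bmod2$. This is the type used in the proof of \cite[Theorem 7.6]{BH17}, although \cite[Theorem 1.10 (b)]{BH17} prints $k\equiv m$. Second, the second entries of $\Spp(S)$ and $\Spp(f)$ are centered at $1$ and $m$. So they are shifted by $m-1$ in theorem \ref{t1.5} (d), where \cite[(1.11)]{BH17} prints $m$.
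\end{remarks}

\begin{thebibliography}{GMV17}

\bibitem[AGV88]{AGV88} V.I. Arnold, S.M. Gusein-Zade, A.N. Varchenko: Singularities of differentiable maps, volumes I and II. Birkh\"auser, 1985 and 1988.

\bibitem[AT19]{AT19} D. Aramaki, A. Takahashi: Maximally-graded matrix factorizations for an invertible polynomial of chain type. arXiv:1903.02732.

\bibitem[BH17]{BH17} S. Balnojan, C. Hertling: Conjectures on spectral numbers for upper triangular matrices and for singularities. arXiv:1712.00388.

\bibitem[CV93]{CV93} S. Cecotti, C. Vafa: On classification of $N=2$ supersymmetric theories. Commun. Math. Phys. \textbf{158} (1993), 569--644.

\bibitem[GMV17]{GMV17} E. Gorsky, M. Mazin, M. Vazirani: Rational Dyck paths in the non relatively prime case. arXiv:1703.02668.

\bibitem[Ho17]{Ho17} S. Horocholyn: On the Stokes matrices of the $tt^*$-Toda equation. Tokyo J. Math. \textbf{40} (2017), 185--202.

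\bibitem[OR77]{OR77} P. Orlik, R. Randell: The monodromy of weighted homogeneous singularities. Invent. Math. \textbf{39} (1977), 199--211.

\bibitem[OT21]{OT21} T. Otani, A. Takahashi: Gamma integral structure for an invertible polynomial of chain type. arXiv:2101.11373.

\bibitem[St77]{St77} J.H.M. Steenbrink: Intersection form for quasi-homogeneous singularities. Compositio Math. \textbf{34} (1977), 211--223.

\bibitem[Va20]{Va20} U. Varolgunes: Seifert form of chain type invertible singularities. arXiv:2002.10684.

\end{thebibliography}

\end{document}
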